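\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\para}[1]{\par\medskip\refstepcounter{theorem}%
\noindent\textbf{\thetheorem\ #1}\ }

\newcommand{\Rules}{\mathit{Rules}}
\newcommand{\WDiff}{\mathit{WDiff}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Considered}{\mathsf{Considered}}
\newcommand{\Now}{\mathsf{Now}}
\newcommand{\New}{\mathsf{New}}
\newcommand{\Delete}{\mathsf{Delete}}
\newcommand{\Perm}{\mathsf{P}}
\newcommand{\Umin}{U_{\min}}

\title{A short proof that Knuth--Bendix with welding\\
finds a regular set of rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

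\begin{abstract}
Epstein and Sanders gave a Knuth--Bendix procedure for finitely presented
groups which encodes its rules in a two-variable finite state automaton. They
proved that, if the minimal short-lex rules of the group form a regular
language, then the automaton eventually stops changing and yields exactly those
rules. We give a short, self-contained proof of this theorem, for the same
procedure.

The original argument follows chains of rewriting steps through time, repairing
them whenever a rule is deleted. We use only the rules which the procedure never
alters, so that nothing needs repair. An induction and a minimal counterexample
show that these are precisely the minimal rules. An elementary lemma on
reversible automata, due in essence to Angluin, then shows that finitely many of
them force the automaton to accept all the others.
\end{abstract}

\section*{Contents}

\noindent\textbf{1. Introduction.} The theorem, its background and the plan of
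the proof.

\noindent\textbf{2. Minimal rules.} Notation, and the class of groups concerned.

\noindent\textbf{3. Welding.} A welded automaton which accepts a suitable finite
part of a regular language accepts the whole language.

\noindent\textbf{4. The Epstein--Sanders procedure.} A description of the
procedure, with the few facts that we read off from it.

\noindent\textbf{5. Correctness of the procedure.} The proof, ending with the
main result, Theorem~\ref{main}.

\noindent\textbf{6. Miscellaneous details.} A comparison with earlier proofs,
and the sources of the ideas used.

\section{Introduction}

The Knuth--Bendix process \cite{KB} tries to complete a finite presentation of a
group to a set of rewriting rules which bring every word to its short-lex normal
form. Often no finite set will do. To take an example from \cite{ES}, in the
free abelian group on $x$ and $y$, with inverses $X$ and $Y$ and ordering
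$x<y<X<Y$, each of the words $xy^nX$ needs a rule of its own.

These rules do, however, follow a pattern which a finite state automaton can
recognize. Epstein, Holt and Rees \cite{EHR} exploited such patterns to compute
automatic structures: they interrupt Knuth--Bendix and build an automaton from
the word-differences of the rules found so far (see also \cite{Holt}). Hayashi
\cite{Hayashi} gave another algorithm which searches for a regular confluent set
of rules.

Epstein and Sanders \cite{ES0,ES} moved the automaton inside the process. Their
procedure runs in passes. In pass $n$ it reduces words using an automaton
$\Rules[n]$, and it welds the rules that it finds into the next automaton. The
main theorem of \cite{ES} says that $\Rules[n]$ is eventually constant if the
set of minimal rules is regular, and that an automaton for the rules which
survive in the limit can then be constructed.

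The difficulty is that the procedure deletes rules as well as creating them, and
discards parts of the automaton as well. We deal with this by calling a rule
\emph{stable} if the procedure never alters it, and by rewriting with stable
rules only. The proof then has three steps.
\begin{enumerate}
\item The two sides of any rule ever stored can be connected, using stable
rules, without going above the left-hand side (Lemma~\ref{linked}).
\item The same follows for any two words which are equal in the group. So the
stable rules are the minimal rules (Proposition~\ref{peak} and
Corollary~\ref{limit}).
\item If these rules form a regular language, then welding finitely many of them
produces them all (Lemma~\ref{sample}). From then on reduction is exact, and the
automaton can be written down.
\end{enumerate}
We take the definition of the procedure from \cite{ES}, but none of the results
proved there. The only outside facts used are the standard closure properties of
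regular languages.

\section{Minimal rules}

Let $G$ be a group with a given finite presentation. Let $A$ consist of the
generators and their formal inverses, with a given total order, and let
$\iota:A\to A$ be formal inversion. A word $u\in A^*$ represents an element
$\overline u\in G$. The empty word is $\epsilon$.

Words are compared in the \emph{short-lex} order, first by length and then
lexicographically. This is a well-ordering, a proper subword of $u$ is less than
$u$, and $u<v$ implies $\alpha u\beta<\alpha v\beta$. A word is \emph{normal} if
it is the least word representing its element of $G$. Subwords of normal words
are normal.

A \emph{rule} is a pair of words $(\lambda,\rho)$ with $\lambda>\rho$ and
$\overline\lambda=\overline\rho$. To \emph{apply} it is to replace a word
$\alpha\lambda\beta$ by $\alpha\rho\beta$. We well-order pairs of words by
comparing left-hand sides and then, if these agree, right-hand sides.

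\begin{definition}
A rule $(\lambda,\rho)$ is \emph{$U$-minimal} if $\rho$ and all proper subwords
of $\lambda$ are normal. We write $\Umin$ for the set of such rules.
\end{definition}

A $U$-minimal rule is determined by its left-hand side. Every non-normal word
contains such a left-hand side, namely any shortest non-normal subword.

\para{Regular sets of rules.}\label{regular}
We read a pair $(u,v)$ as a word in letters $(x,y)$, after padding the shorter
of $u$ and $v$ at its end with a symbol $\$$, which represents $1\in G$. A set
of pairs is \emph{regular} if a finite state automaton accepts exactly these
padded words. Regularity is preserved, effectively, by Boolean operations,
concatenation of sets of words, projection to a coordinate, restriction of a
coordinate to a regular set, and appending a fixed letter to a coordinate
\cite[Chapter~1]{WPiG}.

For example, suppose $(G,A)$ is short-lex automatic. This means that the set $N$
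of normal words is regular, and so is
$L_x=\{(u,v)\in N\times N:\overline{ux}=\overline v\}$ for each $x\in A$. Then
\[
\Umin=\bigcup_{x\in A}\{(ux,v):(u,v)\in L_x,\ ux\in AN\setminus N\}
\]
is regular.

\section{Welding}

An automaton is \emph{trim} if every state lies on an accepting path. It is
\emph{welded} if it is trim, has one initial state, one final state and no
$\epsilon$-arrows, and if two distinct arrows carrying the same letter never
share a source or a target. Thus a word can be read in at most one way forwards
from a given state, and in at most one way backwards. To \emph{weld} an
automaton is to identify states, and duplicate arrows, for as long as these
conditions force us to.

Welded automata are, in effect, the zero-reversible automata of Angluin
\cite{Angluin}, and the set $F$ below is her characteristic sample.

\begin{lemma}\label{sample}
Every regular language $L$ has a finite subset $F$ such that each welded
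automaton which accepts all of $F$ accepts all of $L$.
\end{lemma}

\begin{proof}
We may assume $L\ne\emptyset$. Take a trim, partially deterministic automaton
$B$ for $L$. For each state $s$, choose a word $p_s$ leading from the initial
state to $s$ and a word $q_s$ leading from $s$ to a final state, each of them
empty if possible. Let $F$ consist of the words $p_sq_s$, together with a word
$p_saq_t$ for each arrow $a:s\to t$.

Let $W$ be welded and accept all of $F$. Since $W$ accepts $p_sq_s$, reading
$p_s$ forwards from its initial state and reading $q_s$ backwards from its final
state lead to the same state $h(s)$. The map $h$ sends initial and final states
to initial and final states respectively. For each arrow $a:s\to t$ of $B$, the
path in $W$ which accepts $p_saq_t$ contains an arrow $a:h(s)\to h(t)$. So $h$
carries accepting paths to accepting paths.
\end{proof}

\section{The Epstein--Sanders procedure}

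This section restates the procedure of \cite[Section~5]{ES}. As in the theorem
to be proved, it is allowed to run for ever. The data structures which make it
fast play no part here.

\para{The data.}
There is a finite \emph{store} of rules, divided into four lists $\Considered$,
$\Now$, $\New$ and $\Delete$. At the start, $\New$ holds the rules
$(x\iota(x),\epsilon)$ for $x\in A$ and a rule for each defining relation, and
the other lists are empty. These \emph{initial rules} present $G$ as a monoid.

During pass $n$ there is also a fixed two-variable automaton $\Rules[n]$,
described in~\ref{automaton}. Call a pair $(u,v)$ \emph{admissible} if $u>v$, if
$|u|\le|v|+2$, and if $u$ and $v$ do not begin with the same letter. The
admissible pairs form a regular set. Let $\Set(\Rules[n])$ be the set of those
accepted by $\Rules[n]$. A word is \emph{$n$-reducible} if it contains the
left-hand side of a member of $\Set(\Rules[n])$, and \emph{$n$-irreducible}
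otherwise.

\para{Reduction.}
To \emph{reduce} a word in pass $n$, repeat the following until the word is
$n$-irreducible. Find an $n$-reducible subword $\lambda$ whose proper subwords
are $n$-irreducible. If no stored rule has left-hand side $\lambda$, take one
from $\Set(\Rules[n])$ and put it in $\New$. Then apply a stored rule with
left-hand side $\lambda$. Note that only stored rules are ever applied.

\para{Minimization.}
The input to this routine is a stored rule $(\lambda,\rho)$. It works on a pair
$(u,v)$, initially $(\lambda,\rho)$. The letters of the current $u$ are written
$u_1,\dots,u_p$.
\begin{itemize}
\item[(a)] Reduce the prefix $u_1\cdots u_{p-1}$ inside $u$. If this changes
nothing, do the same for the suffix $u_2\cdots u_p$. If $u$ has now changed,
reduce $u$.
\item[(b)] Reduce $v$.
\item[(c)] If $v>u$, interchange $u$ and $v$.
\item[(d)] While $p>|v|+2$, or $p=|v|+2$ and $u_1$ exceeds the first letter of
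$v\iota(u_p)$, replace $(u,v)$ by $(u_1\cdots u_{p-1},\,v\iota(u_p))$. Then, if
$p=|v|+2$ and $u_2>\iota(u_1)$, replace $(u,v)$ by
$(u_2\cdots u_p,\,\iota(u_1)v)$.
\item[(e)] Cancel common first letters of $u$ and $v$, and then common last
letters.
\item[(f)] If (c)--(e) changed the pair, return to (b). Otherwise stop.
\end{itemize}
The tests in (d) ensure that $u>v$ after each move made there.

Unless the final pair is $(\epsilon,\epsilon)$, we call it an \emph{output} of
the current pass. An output is placed in $\Now$, unless it is already in $\Now$
or $\Considered$, and is taken out of $\New$ if it was there. If the final pair
differs from the input, we say that the input has been \emph{altered}. An
altered input is deleted from the store, either at once or after waiting in
$\Delete$ until the end of the pass. No other rules are deleted.

\begin{lemma}\label{routine}
The routine stops, and its final pair is at most $(\lambda,\rho)$. Throughout,
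$u\le\lambda$, and only words less than $\lambda$ are reduced. An output of pass
$n$ is admissible, and its right-hand side and all proper subwords of its
left-hand side are $n$-irreducible.
\end{lemma}

\begin{proof}
Each change other than an interchange lowers the pair $(\max(u,v),\min(u,v))$,
and two interchanges never occur in succession. This gives the first assertion.
Every step preserves the inequalities $u\le\lambda$ and $v<\lambda$, and (a)
reduces the whole of $u$ only when $u<\lambda$. This gives the second.

After (a), the proper subwords of $u$ are $n$-irreducible. They remain so,
because later steps replace $u$ only by a subword of itself or by a freshly
reduced $v$. At the end $v$ is $n$-irreducible and none of (c)--(e) applies, so
the pair is $(\epsilon,\epsilon)$ or is admissible.
\end{proof}

\para{A pass.}\label{pass}
Pass $n$ has four steps.
\begin{enumerate}
\item Minimize each rule in $\Considered$.
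\item Minimize the rules in $\New$ until that list is empty.
\item One at a time, move each rule in $\Now$ to $\Considered$, and compare it
with every rule there, itself included.
\item Form $\Rules[n+1]$, and delete the rules in $\Delete$.
\end{enumerate}
To \emph{compare} two rules, take them in each order as $(\lambda_1,\rho_1)$ and
$(\lambda_2,\rho_2)$. For each way of writing $\lambda_1=s_1z$ and
$\lambda_2=zs_2$ with $z\ne\epsilon$, reduce $\rho_1s_2$ and $s_1\rho_2$. If the
results differ, they form a rule, which is put in $\New$ unless it is already
stored.

Step~2 ends, since each minimization removes its input from $\New$ and adds only
finitely many rules, all with smaller left-hand sides. The lists $\Now$ and
$\Delete$ are empty between passes, so the following are immediate.
\begin{itemize}
\item[(P1)] A rule which is in the store when a pass begins is an input or an
output in that pass.
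\item[(P2)] Any two rules, distinct or not, which are in $\Considered$ when a
pass ends have been compared.
\end{itemize}

\para{The automaton.}\label{automaton}
The automaton $\Rules[n]$ has a \emph{base} state, which is its only initial
state and its only final state. Each state $s$ is labelled by a word $w_s$. The
label of the base represents $1$, and
\begin{equation}\label{difference}
\overline{w_t}=\overline x^{\,-1}\,\overline{w_s}\,\overline y
\qquad\text{for each arrow }(x,y):s\to t.
\end{equation}
Labels are book-keeping, and calculating them adds nothing to the store. The
next automaton is built during pass $n$ from a working copy $\WDiff$ of
$\Rules[n]$, as follows.
\begin{itemize}
\item Each output is attached as a closed path at the base. The states and
arrows of this path are marked, and the automaton is welded. Marks are inherited
under identification.
\item If an arrow $(x,x)$ starts or ends at the base, its ends are identified,
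the automaton is welded, and the resulting loop is dropped.
\item In Step~4, unmarked states and arrows are dropped. Also, the labels are
reduced using $\Set(\WDiff)$, states with equal labels are identified, and the
automaton is welded, repeatedly, until the labels are distinct and irreducible.
(These two operations may be done in either order.) The result is $\Rules[n+1]$,
and the marks are cleared.
\end{itemize}
The automaton $\Rules[1]$ is made by attaching the initial rules in the same
way. Their marks affect only the first pass.

States are identified only when their labels represent the same element of $G$,
so \eqref{difference} is preserved. By \eqref{difference}, the two sides of an
accepted pair are equal in $G$. By induction on time, therefore, everything
stored or in $\Set(\Rules[n])$ really is a rule. Since identifications carry
paths to paths, the construction gives the following for $n\ge2$.
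\begin{itemize}
\item[(A1)] $\Rules[n+1]$ is welded and has no arrow $(x,x)$ at the base. Its
labels are distinct and $(n+1)$-irreducible.
\item[(A2)] If we restore a loop $(x,x)$ at the base of $\Rules[n+1]$ for each
$x\in A$, then every output of pass $n$ spells a closed path at the base. Every
arrow of $\Rules[n+1]$ lies on one of these paths.
\end{itemize}

\begin{lemma}\label{accepted}
If $(\lambda,\rho)$ is an output of pass $n\ge2$, then $\lambda$ is
$(n+1)$-reducible. If the output is $U$-minimal, it belongs to
$\Set(\Rules[n+1])$.
\end{lemma}

\begin{proof}
Cut the path given by (A2) at its visits to the base. If $|\lambda|=|\rho|$,
take the first piece, which begins with a letter $(x,y)$ with $x>y$. Otherwise
take the last piece, which ends with a letter $(x,\$)$. In neither case is the
piece a restored loop. So it lies in $\Rules[n+1]$, and does not begin with a
letter $(x,x)$. It therefore spells a member $(\lambda',\rho')$ of
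$\Set(\Rules[n+1])$, with $\lambda'$ a subword of $\lambda$. If $(\lambda,\rho)$
is $U$-minimal, the non-normal word $\lambda'$ must be all of $\lambda$, and the
piece is the whole path.
\end{proof}

\section{Correctness of the procedure}

Regularity of $\Umin$ is not assumed until Theorem~\ref{main}.

\begin{definition}
Let $R$ be the set of all rules which are in the store at some time. A rule in
$R$ is \emph{stable} if minimization never alters it.
\end{definition}

A stable rule is never deleted. By (P1), it is an output of every sufficiently
late pass, and so it is in $\Considered$ at the end of every such pass. This has
three consequences. The first comes from (P2), the second from
Lemma~\ref{accepted}, and the third from the second and Lemma~\ref{routine}.
\begin{itemize}
\item[(S1)] Any two stable rules, distinct or not, are compared at some time.
\item[(S2)] A word to which a stable rule applies is $n$-reducible for all
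large~$n$.
\item[(S3)] If $(\lambda,\rho)$ is stable, then no stable rule applies to $\rho$
or to a proper subword of $\lambda$.
\end{itemize}

\begin{definition}
A \emph{chain} is a finite sequence of words in which, of any two neighbours,
one is obtained from the other by applying a stable rule. We say that $u$ and
$v$ are \emph{linked}, and write $u\sim v$, if they are joined by a chain with
no word greater than $\max(u,v)$. A pair is linked if its two sides are.
\end{definition}

This relation is reflexive and symmetric. It also has the following properties,
of which the first two are clear and imply the third.
\begin{itemize}
\item[(L1)] If $u\sim v$, then $\alpha u\beta\sim\alpha v\beta$.
\item[(L2)] If $u\sim w\sim v$ and $w\le\max(u,v)$, then $u\sim v$.
\item[(L3)] If $u'$ is obtained from $u$ by applying linked rules, and
$u'\sim v$, then $u\sim v$.
\end{itemize}

\begin{lemma}\label{linked}
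Every rule in $R$ is linked.
\end{lemma}

\begin{proof}
Let $(\lambda,\rho)\in R$, and assume that all smaller rules in $R$ are linked.
If $(\lambda,\rho)$ is stable, there is nothing to prove. Otherwise, consider a
run of minimization which alters it. By Lemma~\ref{routine}, the final pair is
$(\epsilon,\epsilon)$ or a smaller rule in $R$, so it is linked. It is enough to
show, for each move in the run, that if the pair after the move is linked then
so is the pair before it.

For an interchange this is symmetry, and for a cancellation it is (L1). A
reduction applies rules in $R$ whose left-hand sides are less than $\lambda$, so
(L3) applies. Finally, suppose that (d) replaces $(u'x,v)$ by $(u',v\iota(x))$;
the other move in (d) is treated in the same way. By (L1),
$u'x\sim v\iota(x)x$. Since $v\iota(x)x<u'x\le\lambda$, the initial rule
$(\iota(x)x,\epsilon)$ is smaller than $(\lambda,\rho)$, and hence
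$v\iota(x)x\sim v$. Now (L2) gives $u'x\sim v$.
\end{proof}

\begin{proposition}\label{peak}
Any two words which are equal in $G$ are linked.
\end{proposition}

\begin{proof}
The initial rules present $G$ as a monoid, so by Lemma~\ref{linked} the two
words are joined by a chain. Choose one, without repetitions, whose greatest
word $w$ is as small as possible. Suppose that $w$ is not at an end. Then its
neighbours $w_1$ and $w_2$ are obtained from $w$ by applying stable rules
$(\lambda_1,\rho_1)$ and $(\lambda_2,\rho_2)$. We show that $w_1\sim w_2$. This
lets us bypass $w$, contrary to the choice of chain.

If the two occurrences of $\lambda_1$ and $\lambda_2$ in $w$ are disjoint, then
applying both rules gives a smaller word adjacent to both $w_1$ and $w_2$.

Otherwise the occurrences overlap, and by (S3) neither lies properly inside the
other. After renumbering, we have $\lambda_1=s_1z$ and $\lambda_2=zs_2$ with
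$z\ne\epsilon$, and
\[
w=\alpha s_1zs_2\beta,\qquad w_1=\alpha\rho_1s_2\beta,\qquad
w_2=\alpha s_1\rho_2\beta .
\]
By (S1) the two rules are compared at some time. The words $\rho_1s_2$ and
$s_1\rho_2$ are then reduced, by rules in $R$, to words which are either equal
or the two sides of a rule in $R$. Lemma~\ref{linked} and (L3) give
$\rho_1s_2\sim s_1\rho_2$, and (L1) gives $w_1\sim w_2$.
\end{proof}

As in \cite{ES}, let $\Perm=\bigcap_t\bigcup_{s\ge t}\mathsf S(s)$, where
$\mathsf S(s)$ is the store at time $s$. Thus $\Perm$ consists of the rules
which are in the store at arbitrarily late times.

\begin{corollary}\label{limit}
The set of stable rules, the set $\Umin$ and the set $\Perm$ are equal.
\end{corollary}

\begin{proof}
A non-normal word is linked to a smaller word. The first step of the chain must
go down, so some stable rule applies to every non-normal word. By (S3), stable
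rules are therefore $U$-minimal. Conversely, some stable rule applies to the
left-hand side $\lambda$ of a given $U$-minimal rule. The proper subwords of
$\lambda$ are normal, so this stable rule has left-hand side $\lambda$, and the
two rules coincide.

Stable rules lie in $\Perm$. Now fix a rule $r=(\lambda,\rho)$ which is not
$U$-minimal. By (S2), each non-normal word is $n$-reducible for all large $n$.
So in all sufficiently late passes the following hold.
\begin{itemize}
\item The rule $r$ is not an output, by Lemma~\ref{routine}.
\item Comparison does not produce $r$, because $\lambda$ is $n$-reducible.
\item Reduction does not add $r$ to the store. For either $\lambda$ has an
$n$-reducible proper subword, or it is the left-hand side of a $U$-minimal rule,
which is stable and is by then in the store.
\end{itemize}
Thus $r$ is never added in such a pass. If it is present when such a pass
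begins, then by (P1) it is minimized, altered and deleted. So $r\notin\Perm$.
\end{proof}

We can now prove the main theorem of \cite{ES}, together with its converse.

\begin{theorem}\label{main}
Let $G$ be a group with a given finite presentation and a given ordering of the
generators and their inverses. Suppose that $\Umin$ is regular, as it is when
$(G,A)$ is short-lex automatic. Then there is an $n_0$ such that
$\Rules[n+1]=\Rules[n]$ for all $n\ge n_0$. Moreover $\Perm=\Umin$, and a
two-variable automaton with language $\Perm$ can be constructed explicitly from
$\Rules[n_0]$.

Conversely, if $\Rules[n]$ is eventually constant, then $\Umin$ is regular.
\end{theorem}

\begin{proof}
By Corollary~\ref{limit}, $\Perm=\Umin$, and each $U$-minimal rule is an output
of all sufficiently late passes. It is therefore admissible, and by
Lemma~\ref{accepted} it is accepted by $\Rules[n]$ for all large $n$.

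Suppose $\Umin$ is regular, and choose a finite $F\subset\Umin$ as in
Lemma~\ref{sample}. There is an $n_1\ge3$ such that, for all $n\ge n_1$, the
welded automaton $\Rules[n]$ accepts all of $F$, and hence all of $\Umin$. For
these $n$, the $n$-irreducible words are exactly the normal words.

Let $n\ge n_1$. By (A1), the labels of $\Rules[n+1]$ are distinct normal words,
so we may regard its states as elements of $G$. By \eqref{difference}, the path
which accepts a pair $(x_1,y_1)\cdots(x_k,y_k)$ then runs through the states
\[
(\overline{x_1\cdots x_i})^{-1}\,\overline{y_1\cdots y_i}\qquad(0\le i\le k),
\]
and so depends only on the pair. The automaton $\Rules[n+1]$ contains the path
of every $U$-minimal rule. By (A2) it contains nothing else, since
Lemma~\ref{routine} shows that every output of pass $n$ is $U$-minimal. So
$\Rules[n+1]$ is the union of these paths, which does not depend on $n$. Take
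$n_0=n_1+1$.

Finally, suppose only that $\Rules[n]=D$ for all large $n$. By the first
paragraph, $\Umin\subset\Set(D)$. So, if $\Lambda$ is the regular set of
left-hand sides of $\Set(D)$, then $N=A^*\setminus A^*\Lambda A^*$ is the set of
normal words, and
\[
\Perm=\Umin=\{(u,v)\in\Set(D): u\in NA\cap AN,\ v\in N\}.
\]
By the closure properties in~\ref{regular}, this formula constructs an automaton
for $\Perm$ from $D$. It also proves the converse.
\end{proof}

As in \cite{ES}, the proof gives no way of recognizing that pass $n_0$ has been
reached.

\section{Miscellaneous details}

\para{Comparison with the original proof.}
The proof in \cite[Section~6]{ES} is built on Thue paths whose rules are in the
store at a given time. It shows that such a path can be maintained through every
deletion, by an induction on time with a second induction inside it. It then
shows that reducibility persists, that a deleted rule never returns, and that
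the rules applicable to a fixed word eventually become permanent. Confluence is
obtained by following the highest point of a changing path until it settles
down.

None of these intermediate results is needed here. A chain does not depend on
time. A rule which is not stable is altered at least once, and that single
occasion is all that Lemma~\ref{linked} uses. It does not matter when the rule
is deleted, whether it returns, or whether the rules used to alter it were
themselves waiting to be deleted.

The last step also differs. In \cite{ES} one builds the limiting automaton
first, and argues that states with the same word-difference are eventually
recognized as equal, which involves following their labels from pass to pass. By
Lemma~\ref{sample}, welding alone makes reduction exact, whatever the labels may
be. The labels are then automatically correct.

\para{Sources of the ideas.}
The procedure and the theorem are due to Epstein and Sanders. The backward walk
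through the minimization routine, and the two cases in Proposition~\ref{peak},
also appear in their proof, in time-dependent form.

Comparing the rules which persist with all the rules ever generated is the
standard approach to infinite runs of completion. It goes back to Huet
\cite{Huet} and to Bachmair, Dershowitz and Hsiang \cite{BDH}. Linking is a form
of the connectedness criterion of Winkler and Buchberger \cite{WB}. The closest
modern treatment is that of Hirokawa, Middeldorp, Sternagel and Winkler
\cite{HMSW}, who likewise replace global orderings on proofs by local
inductions. Those works concern term rewriting, and do not treat reduction by a
changing automaton or its stabilization.

That finitely many rules exhibit the whole word-difference automaton is the
principle behind \cite{EHR,Holt}. Lemma~\ref{sample} is Angluin's argument
\cite{Angluin}, and welding is closely related to the folding of Stallings
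\cite{Stallings}. The contribution of the present paper is the choice of stable
rules as the object of study, and the use of Angluin's lemma in this setting,
which together allow the short proof above.

\end{document}
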